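\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expect}{\mathbb E}
\newcommand{\Corr}{\mathcal C}
\newcommand{\barPhi}{\overline\Phi}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the two-sided Gaussian Simes inequality\\ at small levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang (2026) proved that the Simes test for $m$ two-sided Gaussian
p-values controls the type I error at all levels below a cutoff that does
not depend on the covariance. He also showed that the nominal level is
attained only by independent groups of identical p-values. We give a short,
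elementary proof of both statements. It works at one fixed level and uses
no induction, compactness or limiting law. It also gives an explicit cutoff:
the conclusions hold whenever the two-sided normal critical value of the
level is at least $30m^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Simes test decides from $m$ p-values whether at least one of $m$ null
hypotheses is false. Its size is exactly the nominal level when the
p-values are independent and uniform \citep{simes1986}, and at most that
level under suitable positive dependence \citep{sarkar1998,by2001}.
Two-sided p-values of correlated Gaussian statistics need not satisfy those
dependence conditions, and the general inequality for them is a conjecture.

Let $\Corr_m$ be the set of $m\times m$ correlation matrices, singular ones
included. For $\Sigma\in\Corr_m$, take $Z\sim N_m(0,\Sigma)$ and
$P_i=2\barPhi(|Z_i|)$, where $\barPhi=1-\Phi$ is the upper normal tail.
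With $P_{(k)}$ the $k$th smallest p-value, the size of the test is
\begin{equation}\label{eq:size}
 F_\Sigma(\alpha)=\Prob\{P_{(k)}\le k\alpha/m\text{ for some }k\}.
\end{equation}
\citet[Theorem~2.1]{zhang2026} proved that $F_\Sigma(\alpha)\le\alpha$
for all $\Sigma\in\Corr_m$ and all $\alpha$ below a cutoff $a_m>0$, and
determined the equality cases. That proof argues by induction on the number
of distinct statistics and analyzes subsequences of hypothetical
counterexamples. It gives no value for $a_m$ when $m\ge3$.

We prove the same theorem directly, with an explicit $a_m$. The main new
observation is that one pair of statistics, whose correlation is close to
neither $0$ nor $\pm1$, already forces $F_\Sigma(\alpha)<\alpha$, whatever
the other correlations are. This leaves only matrices near the equality
cases, and two short estimates dispose of those.

Section~\ref{sec:result} states the theorem and outlines the argument.
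Section~\ref{sec:related} compares it with earlier work and identifies the
borrowed ideas. The complete proof is in Appendix~\ref{sec:proof}.

\section{Uniform validity at small levels}\label{sec:result}

Let $\mathcal E_m\subset\Corr_m$ consist of the matrices with all entries
in $\{-1,0,1\}$. Since uncorrelated jointly Gaussian vectors are
independent, $\Sigma\in\mathcal E_m$ means that the statistics split into
independent groups, the members of each group being equal up to sign.

\begin{theorem}[Small-level validity with an explicit cutoff]\label{thm:main}
Let $m\ge2$ and $a_m=2\barPhi(30m^3)$. For every $0<\alpha\le a_m$ and
every $\Sigma\in\Corr_m$,
\[
 F_\Sigma(\alpha)\le\alpha,
\]
with equality if and only if $\Sigma\in\mathcal E_m$. In particular,
$\sup_{\Sigma\in\Corr_m}F_\Sigma(\alpha)=\alpha$ at these levels.
\end{theorem}

The version with repeated p-values \citep[Theorem~A.1]{zhang2026} is
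included. If $q$ statistics with correlation matrix $\Gamma$ are repeated
so as to fill $m$ positions, the resulting matrix lies in $\Corr_m$, and it
lies in $\mathcal E_m$ exactly when $\Gamma\in\mathcal E_q$.

\subsection{Three kinds of pairs}\label{sec:pairs}

Define $b$ by $2\barPhi(b)=\alpha$, and put
$\sigma_{ij}=(1-\Sigma_{ij}^2)^{1/2}$. We call a pair $i\ne j$
\[
 \text{\emph{weak} if }|\Sigma_{ij}|<\frac1{30m},\qquad
 \text{\emph{close} if }\sigma_{ij}<b^{-4},\qquad
 \text{\emph{intermediate} otherwise.}
\]
A close pair is \emph{perfect} if $\sigma_{ij}=0$. The \emph{share} of a
test is the reciprocal of the number of Benjamini--Hochberg rejections if
that test is rejected, and zero otherwise. The expected shares add up to
$F_\Sigma(\alpha)$, so the benchmark for each is $\alpha/m$.

\subsection{Three estimates that give the theorem}

\paragraph{1. Some pair is intermediate.}
To bound the share of test $i$, change signs so that every statistic is
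nonnegatively correlated with $Z_i$, and drop the absolute values. This
costs at most $me^{-b^2}$. The rejection set now grows with $Z_i$ when the
regression residuals are fixed, which bounds the expected share by
$\alpha/m$. The bound loses something whenever the rejection set changes
at a large value of $Z_i$. An intermediate partner of $Z_i$ forces such a
change, and the loss exceeds the total cost (Lemma~\ref{lem:pair}).

\paragraph{2. Every pair is weak or perfect.}
Here we regress in the other direction, predicting $Z_i$ from the
statistics that are not copies of it. A one-variable inequality then shows
that no expected share exceeds $\alpha/m$, and it identifies the equality
cases (Lemmas~\ref{lem:scalar} and~\ref{lem:weak}).

\paragraph{3. Every pair is weak or close.}
The close pairs now form classes. We replace all members of each class by
one of them, which leads to case~2. If $\sigma>0$ is the largest
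$\sigma_{ij}$ among close pairs, the replacement creates a rejection with
probability at least $\sigma e^{-b^2}$ and destroys one with probability at
most $me^{-1/\sigma}$. It therefore increases the size
(Lemma~\ref{lem:close}).

\section{Related work and sources of the argument}\label{sec:related}

\subsection{Earlier results}

The closest work is \citet{zhang2026}, to whom Theorem~\ref{thm:main} is
due apart from the value of $a_m$. We know of no other proof. Appendix~A of
that paper uses nine lemmas and an induction that carries copy counts. Its
tools include a decomposition into pair terms and a higher-order remainder,
covariance derivatives of the Gaussian density, a trivariate orthant bound,
exponential tilting, and H\"usler--Reiss limits with a uniform
integrability argument. None of these is needed here. In particular,
correlations with $1-|\Sigma_{ij}|$ of order $b^{-2}$, which require the
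limit theory there, are simply part of our intermediate range.

\citet{wei2026} proves $F_\Sigma(\alpha)\le e\alpha$ for every dimension,
covariance and level. That paper also obtains the exact inequality at all
levels near the identity matrix in each fixed dimension. For one-sided
tests in fixed dimension, \citet[Proposition~2.2]{lyuwang2026} show that
the worst-case size is $\alpha+o(\alpha)$. We use none of these results.

\subsection{Borrowed ideas}

The decomposition into shares and the leave-one-out formula are standard
\citep{by2001}. Self-consistent rejection sets, and the bound on a share
when the number of rejections is monotone, are treated by
\citet{blanchard2008}. \citet{fithian2022} condition on Gaussian regression
residuals. \citet{sarkarzhang2025} and \citet{ghosh2026} condition one
statistic on the others to obtain two-sided false discovery rate bounds.

Two devices come from \citet{zhang2026}. Section~D.3 there compares a share
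with a monotone one-sided version, for a block of nearly identical
statistics that is independent of the rest. Lemma~\ref{lem:pair} applies
this comparison to the whole vector and extracts the loss from a single
pair, with no condition on the other statistics. Lemma~A.8 there weighs the
rejections gained and lost when a cluster is replaced by copies of its
standardized mean, and later appendices use an actual member instead.
Lemma~\ref{lem:close} follows this plan. It is short because
Lemma~\ref{lem:pair} lets us assume that the classes are extremely tight
and only weakly correlated with each other. Everything we use is proved
below.

\section{Concluding remarks}

Our cutoff is explicit but far too small for practical testing, and we have
not optimized it. The argument does not reach conventional levels, nor does
it cover the three-test and growing-dimension theorems of
\citet{zhang2026}. The third case cannot be absorbed into the second by
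bounding shares one at a time: with a close pair present, a single expected
share can exceed $\alpha/m$ \citep[Proposition~5.3]{zhang2026}.

\appendix

\section{Proof of uniform validity at small levels}\label{sec:proof}

Fix $m\ge2$ and $0<\alpha\le a_m$. Put $t=\alpha/m$ and define
$c_1>\dots>c_m=b$ by $2\barPhi(c_k)=kt$. The assumption on $\alpha$ says
that
\[
 b\ge30m^3;\qquad\text{hence}\qquad b\ge60m^2\ge120m\ge240.
\]
We write $\phi$ for the standard normal density, $N$ for a standard normal
variable, and $|Z|$ for the vector $(|Z_j|)_j$. Changing the signs of
coordinates of $Z$ affects neither $|Z|$ nor the kind of any pair.

\subsection{Normal tails and the rejection set}

We use the standard bounds $2\barPhi(x)\le e^{-x^2/2}$ for $x\ge0$ and
$x\le\phi(x)/\barPhi(x)\le2x$ for $x\ge1$. Integrating the latter gives
\begin{equation}\label{eq:tail}
 e^{-(y^2-x^2)}\le\frac{\barPhi(y)}{\barPhi(x)}\le e^{-(y^2-x^2)/2},
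 \qquad 1\le x\le y.
\end{equation}
Thus $c_1^2-b^2\le2\log m$ and $c_k^2-c_{k+1}^2\ge\log(1+1/k)\ge1/m$ for
$k<m$. It follows that
\begin{equation}\label{eq:gaps}
 c_1-b\le\frac{\log m}{b}\le1,\qquad
 c_k-c_{k+1}\ge\frac1{3mb}\ge\frac4{b^2}\quad(k<m).
\end{equation}

Call $A\subseteq\{1,\dots,m\}$ \emph{self-consistent} for
$x\in(-\infty,\infty]^m$ if $x_j\ge c_{|A|}$ for all $j\in A$. A union of
such sets is self-consistent, so there is a largest one, $S(x)$, possibly
empty. It grows when coordinates of $x$ increase. By maximality, with
$S=S(x)$,
\begin{equation}\label{eq:S}
 x_j\ge c_{|S|}\quad(j\in S),\qquad x_j<c_{|S|+1}\quad(j\notin S).
\end{equation}
The Simes test rejects exactly when $S(|Z|)\ne\varnothing$. Let
$f_i(x)=1/|S(x)|$ if $i\in S(x)$, and $f_i(x)=0$ otherwise. Then
\begin{equation}\label{eq:shares}
 F_\Sigma(\alpha)=\sum_{i=1}^m\Expect f_i(|Z|).
\end{equation}

\subsection{One intermediate pair}

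\begin{lemma}\label{lem:pair}
If some pair is intermediate, then $F_\Sigma(\alpha)<\alpha$.
\end{lemma}

\begin{proof}
We first bound every share, and then show that the intermediate pair makes
one of the bounds substantially smaller.

\paragraph{A bound for each share.}
Fix $i$, and change signs so that the $i$th column $a$ of $\Sigma$ is
nonnegative. We have $S(|Z|)=S(Z)$ unless some $Z_j\le-b$. Since $Z_i-Z_j$
has variance at most $2$,
\[
 2\,\Prob(Z_i\ge b,\ Z_j\le-b)\le2\,\Prob(Z_i-Z_j\ge2b)\le e^{-b^2}.
\]
The share vanishes when $|Z_i|<b$, so the symmetry $Z\mapsto-Z$ gives
\begin{equation}\label{eq:unfold}
 \Expect f_i(|Z|)=2\,\Expect[f_i(|Z|);\,Z_i\ge b]
 \le2\,\Expect f_i(Z)+me^{-b^2}.
\end{equation}

Write $Z=Z_ia+\xi$, where $\xi$ is independent of $Z_i$ and $\xi_i=0$.
For fixed $\xi$, the sets $S_y=S(ya+\xi)$ increase with $y$ and contain $i$
when $y\ge c_1$. Let $A$ be the smallest of them that contains $i$, and let
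$K=|A|$. Both depend only on $\xi$.

If $i\in S_y$, then $y\ge c_K$. Indeed, this holds by \eqref{eq:S} when
$S_y=A$. Otherwise $S_y\supsetneq A$, so $y$ exceeds a point at which the
set equals $A$. Moreover, if $S_y\ne A$, the share is either zero or at
most $1/(K+1)$ with $K<m$. Therefore
\[
 f_i(ya+\xi)\le\one\{y\ge c_K\}
 \Bigl(\frac1K-\frac{\one\{S_y\ne A\}}{m^2}\Bigr).
\]
Take $y=Z_i$ and use $\Prob(Z_i\ge c_K\mid\xi)=Kt/2$. Together with
\eqref{eq:shares} and \eqref{eq:unfold}, this yields
\begin{equation}\label{eq:master}
 F_\Sigma(\alpha)\le\alpha+m^2e^{-b^2}-\frac2{m^2}\sum_iq_i,
 \qquad q_i=\Prob\{Z_i\ge c_K,\ S(Z)\ne A\},
\end{equation}
where each $q_i$ is defined with the signs, $A$ and $K$ belonging to $i$.

\paragraph{The loss caused by the pair.}
Let $(i,j)$ be intermediate. Put $\rho=a_j\ge1/(30m)$,
$\sigma=\sigma_{ij}\ge b^{-4}$ and $\eta=\sigma/b$. The $j$th coordinate
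$\rho y+\xi_j$ reaches $c_K$ at $y=\tau:=(c_K-\xi_j)/\rho$. By
\eqref{eq:S}, $S_y=A$ requires $y\ge\tau$ if $j\in A$, and $y<\tau$ if
$j\notin A$. In either case, \emph{$S_y\ne A$ throughout one side of
$\tau$.}

Consider the event $D=\{-2\eta\le\xi_j-(1-\rho)b\le-\eta\}$. On $D$ we
have $\xi_j\le(1-\rho)c_K-\eta$, so $\tau-\eta\ge c_K$. Also, by
\eqref{eq:gaps},
\[
 \tau+\eta\le b+\frac{c_1-b+3\eta}{\rho}
 \le b+\frac{30m(\log m+3)}b\le b+\frac{60m^2}b\le b+1.
\]
Thus, on $D$, there is an interval of length $\eta$ inside $[c_K,b+1]$ on
which $S_y\ne A$. Hence $q_i\ge\eta\,\phi(b+1)\Prob(D)$.

Put $z=(1-\rho)b/\sigma$, so that $0\le z\le b$ and
$b^2+z^2=2b^2/(1+\rho)$. The event $D$ confines the standard normal
variable $\xi_j/\sigma$ to $[z-2/b,z-1/b]$, so
$\Prob(D)\ge\phi(z+1)/b$. Consequently
\[
 q_i\ge\frac{\sigma}{b^2}\,\phi(b+1)\phi(z+1)
 \ge b^{-6}\exp\Bigl(-\frac{b^2}{1+\rho}-2b-3\Bigr)
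 \ge b^{-6}e^{b-3}e^{-b^2},
\]
because $b^2\rho/(1+\rho)\ge b^2/(30m+1)\ge3b$. Finally,
$b^{-6}e^{b-3}>b^2\ge m^4$ for $b\ge240$. So $q_i>m^4e^{-b^2}$, and
\eqref{eq:master} gives the result.
\end{proof}

\subsection{Weak correlations and exact copies}

The first lemma compares two normalized tail probabilities of a shifted
normal variable. In its application, the shift is the prediction of one
statistic from the others.

\begin{lemma}\label{lem:scalar}
Let $s^2\le1/24$ and
$\Lambda_k(w)=\Prob(|w+\sqrt{1-s^2}\,N|\ge c_k)/(kt)$.
For $1\le n<k\le m$ and all real $w$,
\begin{equation}\label{eq:scalar}
 \Lambda_n(w)-\Lambda_k(w)\ge
 \frac{w^2}{10m^2}\,e^{b|w|/2-w^2-2s^2b^2}-4ms^2e^{3s^2b^2}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $w\ge0$. Put $v=1-s^2$ and $Y=|N|$. The density of
$|w+\sqrt v\,N|$ relative to that of $Y$ is
\[
 L(y)=v^{-1/2}e^{-\lambda/2-w^2/(2v)}\cosh u,
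 \qquad u=\frac{wy}v,\quad\lambda=\frac{s^2y^2}v.
\]
Thus $\Lambda_k(w)=\Expect[L(Y)\mid Y\ge c_k]$, and integration by parts
gives
\[
 \Lambda_n(w)-\Lambda_k(w)=\int_b^\infty\omega(y)L'(y)\,dy,\qquad
 \omega(y)=\Prob(Y>y\mid Y\ge c_n)-\Prob(Y>y\mid Y\ge c_k).
\]
Here $0\le\omega(y)\le2\barPhi(y)/t$, and
$\omega(y)=(1/n-1/k)\,2\barPhi(y)/t$ for $y\ge c_1$. By \eqref{eq:tail},
\begin{equation}\label{eq:omega}
 \omega(y)\le me^{-(y^2-b^2)/2}\quad(y\ge b),\qquad
 \omega(y)\ge m^{-2}e^{-(y^2-c_1^2)}\quad(y\ge c_1).
\end{equation}

Next,
$L'(y)=v^{-1/2}y^{-1}e^{-\lambda/2-w^2/(2v)}(u\sinh u-\lambda\cosh u)$.
Either $\lambda\cosh u\le\frac12u\sinh u$, or $u\tanh u<2\lambda$. In the
second case $\cosh u<e^{2\lambda}$, since convexity of $\log\cosh$ gives
$\log\cosh u\le u\tanh u$. Using also $\sinh u\ge u\cosh(u/2)$, we obtain
in both cases
\[
 u\sinh u-\lambda\cosh u\ge\tfrac12u\sinh u-\lambda e^{2\lambda}
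 \ge\tfrac14u^2e^{u/2}-\lambda e^{2\lambda}.
\]
As $1/2\le v\le1$, it follows that for $y\ge b$,
\[
 L'(y)\ge\tfrac14w^2e^{bw/2-w^2}\,ye^{-s^2y^2}-3s^2\,ye^{3s^2y^2}.
\]
Integrate the positive term over $[c_1,\infty)$ against the lower bound in
\eqref{eq:omega}, and the negative term over $[b,\infty)$ against the upper
bound. This gives
\[
 \Lambda_n(w)-\Lambda_k(w)\ge
 \frac{w^2e^{bw/2-w^2-s^2c_1^2}}{8m^2(1+s^2)}
 -\frac{3ms^2e^{3s^2b^2}}{1-6s^2}.
\]
Now use $s^2\le1/24$ and $c_1^2\le2b^2$.
\end{proof}

\begin{lemma}\label{lem:weak}
If every pair is weak or perfect, then $F_\Sigma(\alpha)\le\alpha$, with
equality if and only if $\Sigma\in\mathcal E_m$.
\end{lemma}

\begin{proof}
Fix $i$. Let $C=\{j:|\Sigma_{ij}|=1\}$, $n=|C|$ and
$\rho=\max_{j\notin C}|\Sigma_{ij}|$, with $\rho=0$ if $C$ contains every
index. By \eqref{eq:shares}, it suffices to show that
$\Expect f_i(|Z|)=t$ if $\rho=0$ and $\Expect f_i(|Z|)<t$ if $\rho>0$.

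\paragraph{An identity for the share.}
Obtain $x$ from $|Z|$ by raising the coordinates in $C$ to $\infty$, and
let $H=|S(x)|$. Then $H\ge n$, and $H$ depends only on $(Z_j)_{j\notin C}$.
If $i\in S(|Z|)$, then $|Z_i|\ge c_H$, because $S(|Z|)\subseteq S(x)$.
Conversely, if $|Z_i|\ge c_H$, then $S(x)$ is self-consistent for $|Z|$ and
so equals $S(|Z|)$. Hence $f_i(|Z|)=\one\{|Z_i|\ge c_H\}/H$.

Let $W=\Expect[Z_i\mid Z_j,\ j\notin C]$ and $s^2=\operatorname{Var}W$.
To compute $W$, keep one statistic from each group of signed copies outside
$C$. Their correlation matrix has absolute off-diagonal row sums below
$1/30$, so its eigenvalues exceed $1/2$. Their correlations with $Z_i$ are
at most $\rho$ in magnitude. Thus
\[
 s^2\le2m\rho^2\le1/24.
\]
Given $(Z_j)_{j\notin C}$, the law of $Z_i$ is $N(W,1-s^2)$. Therefore
$\Expect f_i(|Z|)=t\,\Expect\Lambda_H(W)$ and $\Expect\Lambda_n(W)=1$, so
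\begin{equation}\label{eq:identity}
 t-\Expect f_i(|Z|)=t\,\Expect[\Lambda_n(W)-\Lambda_H(W);\,H>n].
\end{equation}
If $\rho=0$, then $W=s=0$ and every $\Lambda_k(W)$ equals one. The right
side then vanishes.

\paragraph{The sign when $\rho>0$.}
The event $H>n$ requires $|Z_j|\ge b$ for some $j\notin C$, so its
probability is at most $m\alpha=m^2t$. The negative term of
\eqref{eq:scalar} thus lowers the expectation on the right of
\eqref{eq:identity} by at most $8m^4\rho^2te^{3s^2b^2}$.

For the positive term, choose $j\notin C$ with $\Sigma_{ij}=\rho$, changing
a sign if necessary. Since $\operatorname{Cov}(W,Z_j)=\rho$, we have
$W=\rho Z_j+V$, where $V$ is centered normal, independent of $Z_j$, with
variance at most $s^2$. Let
\[
 B=\{c_1\le Z_j\le2b,\ 0\le V\le s\}.
\]
By \eqref{eq:tail} the first condition has probability at least $t/3$. The
second has probability at least $\Phi(1)-1/2>1/3$. So $\Prob(B)\ge t/9$.
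On $B$ we have $H>n$, because $C\cup\{j\}$ is self-consistent for $x$. We
also have $\rho b\le W\le3\rho b$, because $s\le\rho b$. Hence, on $B$,
\[
 \frac{bW}2-W^2-5s^2b^2\ge\rho b^2\Bigl(\frac12-9\rho-10m\rho\Bigr)\ge0,
\]
where we used $\rho<1/(30m)$. The positive term of \eqref{eq:scalar} is
therefore at least $\rho^2b^2e^{3s^2b^2}/(10m^2)$ on $B$. Altogether,
\[
 t-\Expect f_i(|Z|)\ge
 t^2\rho^2e^{3s^2b^2}\Bigl(\frac{b^2}{90m^2}-8m^4\Bigr)>0,
\]
since $b^2\ge900m^6$.
\end{proof}

\subsection{Replacing close pairs by exact copies}

\begin{lemma}\label{lem:close}
Suppose that every pair is weak or close, and that some close pair is not
perfect. Then $F_\Sigma(\alpha)<F_{\Sigma'}(\alpha)$ for some
$\Sigma'\in\Corr_m$ in which every pair is weak or perfect.
\end{lemma}

\begin{proof}
Regression on $Z_j$ gives
$|\Sigma_{ik}|\ge|\Sigma_{ij}\Sigma_{jk}|-\sigma_{ij}\sigma_{jk}$. If
$(i,j)$ and $(j,k)$ are close and $i\ne k$, then $(i,k)$ is therefore not
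weak, and so is close. Thus closeness partitions the indices into classes.

Relabel so that $(1,2)$ maximizes $\sigma_{ij}$ among close pairs, and put
$\sigma=\sigma_{12}\in(0,b^{-4})$. Let $C$ be the class of $1$, and
$n=|C|$. Choose a representative of each class, taking $1$ for $C$. Let
$Z_j'$ be the statistic representing the class of $j$, and change signs so
that $Z_j$ and $Z_j'$ are positively correlated. In the correlation matrix
$\Sigma'$ of $Z'$, every pair is weak or perfect.

\paragraph{Rejections are rarely destroyed.}
Let $G=\{|Z_j-Z_j'|<2/b^2\text{ for all }j\}$. Each difference has variance
at most $2\sigma^2$, so
\[
 \Prob(G^c)\le m\exp\{-1/(b^4\sigma^2)\}\le me^{-1/\sigma}.
\]
On $G$, statistics in the same class differ by less than $4/b^2$. By
\eqref{eq:gaps} and \eqref{eq:S}, the set $S(|Z|)$ is then a union of
classes. It contains the representative of each of its members, and hence
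is self-consistent for $|Z'|$. So on $G$, a rejection for $Z$ implies one
for $Z'$.

\paragraph{Rejections are more often created.}
The residuals $\xi_j=Z_j-\Sigma_{1j}Z_1$ are jointly independent of $Z_1$.
Define
\[
 E=\{c_n\le Z_1\le c_n+\sigma,\quad \xi_2<-\sigma,\quad
      |\xi_j|\le b/2\text{ for all }j\notin C\}.
\]
Since $\xi_2\sim N(0,\sigma^2)$ and every residual has variance at most one,
\[
 \Prob(E)\ge\sigma\,\phi(b+2)\{\Phi(-1)-me^{-b^2/8}\}\ge\sigma e^{-b^2}.
\]
On $E$ the test rejects for $Z'$, because $C$ is self-consistent for
$|Z'|$. On $E\cap G$ it does not reject for $Z$. Indeed,
$|Z_j|\le(b+2)/(30m)+b/2<b$ for $j\notin C$, so the union of classes
$S(|Z|)$ is either $C$ or empty. It is not $C$, because $0<Z_2<c_n$.

The rejection indicator of $Z'$ minus that of $Z$ is thus at least
$\one_E-\one_{G^c}$. Taking expectations,
\[
 F_{\Sigma'}(\alpha)-F_\Sigma(\alpha)\ge\sigma e^{-b^2}-me^{-1/\sigma}.
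\]
This is positive, because $r=1/\sigma>b^4$ satisfies
$r>\sqrt r+2\log r\ge b^2+\log r+\log m$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If every pair is weak or perfect, Lemma~\ref{lem:weak} gives both the
inequality and the equality criterion. This case contains $\mathcal E_m$.
If some pair is intermediate, Lemma~\ref{lem:pair} gives
$F_\Sigma(\alpha)<\alpha$. In the remaining case, Lemmas~\ref{lem:close}
and~\ref{lem:weak} give $F_\Sigma(\alpha)<F_{\Sigma'}(\alpha)\le\alpha$.
\end{proof}

\end{document}
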